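\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\dd{\mathrm d}
\newcommand\e{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Uniform localization for decaying random potentials]
{A short proof of uniform localization for Schr\"odinger operators
with decaying random potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Figotin, Germinet, Klein and M\"uller studied an attractive Anderson
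potential damped by an envelope of order $|x|^{-\alpha}$. They counted
the bound states and proved that localization at the bottom of the
spectrum is uniform in $\alpha\ge0$. We give an elementary,
self-contained proof of their theorem, in every dimension and without
a covering condition. In place of multiscale analysis we use a
Poincar\'e inequality, which reduces the problem to one scalar for each
of a sparse set of blocks of wells, and a single contraction estimate.
The random prefactor in the eigenfunction bound has a second moment
bounded uniformly in $\alpha$. We also show that it cannot be replaced
by one almost surely finite constant valid for all $\alpha$ at once.
\end{abstract}

\maketitle

\section{Introduction and results}

If an attractive ergodic random potential is multiplied by a decaying
envelope, the negative spectrum becomes discrete, and its eigenfunctions
decay for reasons unrelated to disorder. Figotin, Germinet, Klein and
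M\"uller \cite{FGKM} showed that the disorder is still visible at the
lowest energies: the localization estimates there do not deteriorate
as the envelope flattens. Their proof derives a Wegner estimate from
bounds on the spectral shift function, takes an initial-scale estimate
from the ergodic theory, and then appeals to the bootstrap multiscale
analysis of \cite{GK}, which carries most of the weight.

The other established approach is the fractional moment method of
Aizenman and Molchanov \cite{AM}, brought to the continuum in
\cite{AENSS} under a covering condition. The shortest continuum version
known to us, and the work closest to ours, is by Boutet de Monvel,
Naboko, Stollmann and Stolz \cite{BNSS}. It needs no covering condition
and is written for $d\le3$. It combines a Lifshitz-tail estimate,
Hilbert--Schmidt Combes--Thomas bounds, a weak-$\mathrm L^1$ theorem for
dissipative operators, the Simon--Lieb inequality and a resampling
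argument, and it refers to \cite{AENSS} for the passage to dynamical
localization.

In this paper we prove the theorem of \cite{FGKM} with none of these
tools. The localization argument takes place in infinite volume, is the
same in all dimensions, and rests on textbook facts only. The operator
in question is
\begin{equation}\label{defH}
  H_{\alpha,\lambda,\omega}:=-\Delta+\lambda\gamma_\alpha V_\omega
  \quad\text{on }\mathrm L^2(\R^d),\qquad
  V_\omega:=-\sum_{j\in\Z^d}\omega_ju_j,
\end{equation}
with $\lambda>0$, $\alpha\ge0$, $\gamma_\alpha(x):=\scal{x}^{-\alpha}$,
$\scal{x}:=\sqrt{1+|x|^2}$ and $u_j:=u(\cdot-j)$. The function $u\ge0$
is bounded and compactly supported, and $v:=\int u>0$. The $\omega_j$
are independent, identically distributed, take values in $[0,1]$ and
have positive mean. We put
\[
  \omega_+:=\operatorname{ess\,sup}\omega_0,\qquad
  U:=\sum_{j\in\Z^d}u_j,\qquad U_0:=\|U\|_\infty,
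\]
and work on $\Omega=[0,\omega_+]^{\Z^d}$. The almost sure bottom of the
spectrum of the ergodic operator $H_{0,\lambda,\omega}$ is denoted by
$E_0(\lambda)$; it lies in $[-\lambda U_0,0[$. For $\alpha>0$ the
potential vanishes at infinity, so the negative spectrum is discrete.
We write $n(A,E)$ for the number of eigenvalues of $A$ in
$]-\infty,E]$, with multiplicity, $\chi_x$ for the indicator of the unit
cube centered at $x\in\R^d$, and $\|\cdot\|_2$ for the Hilbert--Schmidt
norm.

\begin{theorem}\label{main}
Let $H_{\alpha,\lambda,\omega}$ be given by \eqref{defH}.
\begin{enumerate}
\item For $0<\alpha<2$ there are almost surely infinitely many negative
eigenvalues.
\item Almost surely, for all $E\in\,]E_0(\lambda),0[$,
\begin{align*}
  d\log\frac1{\nu_0(\lambda,E)}
  &\le\liminf_{\alpha\downarrow0}\,
    \alpha\log n(H_{\alpha,\lambda,\omega},E)\\
  &\le\limsup_{\alpha\downarrow0}\,
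    \alpha\log n(H_{\alpha,\lambda,\omega},E)
  \le d\log\frac{\lambda U_0}{|E|},
\end{align*}
where $\nu_0(\lambda,E):=\inf\{\nu\in\,]0,1[\;:E_0(\nu\lambda)<E\}$.
\item Suppose that $\omega_0$ has a bounded density. Then there are
$E_1(\lambda)\in\,]E_0(\lambda),0[$ and $m>0$, independent of $\alpha$,
for which the following holds with
$I_\lambda:=[E_0(\lambda),E_1(\lambda)]$.
\begin{enumerate}
\item There are random variables $K_\alpha$ with
$\sup_{\alpha\ge0}\E K_\alpha^2<\infty$ such that, almost surely, for
all $\alpha\ge0$: $K_\alpha$ is finite, the spectrum of
$H_{\alpha,\lambda,\omega}$ in $I_\lambda$ is pure point, and every
normalized eigenfunction $\varphi$ with eigenvalue $E\in I_\lambda$ has
a center $x_\varphi$ with
\begin{equation}\label{sule}
  \|\chi_x\varphi\|\le K_\alpha\,\scal{x_\varphi}^{(d+1)/2}\,
  \e^{-m|x-x_\varphi|}\qquad\text{for all }x\in\R^d.
\end{equation}
If $\alpha>0$, then
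\begin{equation}\label{center}
  |x_\varphi|\le(\lambda U_0/|E|)^{1/\alpha}+\sqrt d .
\end{equation}
\item For every $p\ge0$, with $f$ ranging over Borel functions,
\[
  \sup_{\alpha\ge0}\,\E\sup_{|f|\le1}
  \bigl\|\scal{x}^pf(H_{\alpha,\lambda,\omega})
  \chi_{I_\lambda}(H_{\alpha,\lambda,\omega})\chi_0\bigr\|_2^2<\infty .
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}\label{remK}
This is Theorem~1 of \cite{FGKM}, with one clause made precise. There
the random constant in \eqref{sule} is said to be independent of
$\alpha$. If this means that one almost surely finite constant serves
all $\alpha$ simultaneously, the assertion is false, as we prove in
Proposition~\ref{nogo}. It is true in the probabilistic sense, which is
what a multiscale analysis with $\alpha$-independent input provides. By
(a), for each $\delta>0$ there is a number $K$, independent of $\alpha$,
such that for each $\alpha$ the bound \eqref{sule} holds with constant
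$K$ with probability at least $1-\delta$.
\end{remark}

\begin{remark}
The power of $\scal{x_\varphi}$ in \eqref{sule} improves on the factor
$\e^{|x_\varphi|^\kappa}$, $\kappa>0$, of \cite{FGKM}, and in (b) the
supremum over $f$ is now inside the expectation. The radius in
\eqref{center} is $\mathcal O(|E|^{-1/\alpha})$ for $\alpha\le1$, with
an $\alpha$-dependent constant as in \cite{FGKM}, and
$\mathcal O(|E|^{-1})$ for $\alpha\ge1$. (In \cite{FGKM} the second case
also includes $|E|\ge2\lambda\bar u$, where $\bar u$ is an upper bound
for $u$. This range is empty once $\bar u\ge U_0$; in any case the two
orders agree on $I_\lambda$ for fixed $\alpha$.) We do not pursue the
remarks in \cite{FGKM} on the length of $I_\lambda$.
\end{remark}

\begin{remark}
The idea behind part~(3) is as follows. Group the wells into blocks of
$2^d$, and call a block deep if all its couplings are within $\eta$ of
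the maximum. A block that is not deep raises the local energy by an
amount of order $\eta$. In a deep block, a rank-one term has the same
effect. At energies within $c\eta$ of the bottom, a solution is
therefore controlled by one scalar per deep block, through a kernel of
range $\eta^{-1/2}$. Averaging over a deep block gains a factor
$\eta^{2^d-1}$ and removes that block from the operator, while summing
the kernel loses only $\eta^{-d/2}$. The estimate closes because we
bound all damped versions of the potential at once.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Fractional moments and their use in
a contraction come from \cite{AM}, and the supremum over depleted
operators from \cite{ASFH,BNSS}. Lemma~\ref{lemdet} uses Agmon's
weighted estimate \cite{Ag} and the ground state representation, as in
\cite{KS}; its second inequality is a rank-one relative of the
uncertainty principle of \cite{BLS}. Lemma~\ref{lemav} is spectral
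averaging \cite{CH} together with the classical proof of Kolmogorov's
inequality for conjugate functions. The passage from resolvents to
dynamics adapts ideas of \cite{A,Gr}, and the derivation of \eqref{sule}
from a correlator bound goes back to \cite{DJLS}. The trial function
and bracketing arguments for parts~(1) and~(2) are streamlined forms of
those in \cite{FGKM}. What we have not seen elsewhere is the reduction
to one scalar per deep block, and the resulting contraction.
\end{remark}

Parts~(1), (2) and (3) of Theorem~\ref{main} are proved in
Sections~\ref{secinf}, \ref{seccount} and \ref{secloc}.
Section~\ref{secnogo} justifies Remark~\ref{remK} and is not needed for
the theorem.

\section{Existence of infinitely many bound states}\label{secinf}

Part~(1) is the case $\gamma=\lambda\gamma_\alpha$ of the next
statement, which is essentially \cite[Theorem~2]{FGKM}.

\begin{theorem}\label{thminf}
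Let $\gamma\ge0$ be bounded and measurable, with $\gamma(x)\to0$ and
$|x|^2\gamma(x)\to\infty$ as $|x|\to\infty$. Then
$-\Delta+\gamma V_\omega$ almost surely has infinitely many negative
eigenvalues.
\end{theorem}

\begin{proof}
Take a real normalized $\phi\in C_c^\infty(\{1<|x|<2\})$. The functions
$\phi_L:=L^{-d/2}\phi(\cdot/L)$, $L=2,4,8,\dots$, have disjoint
supports. Write
\[
  X_L:=-\scal{\phi_L,V_\omega\phi_L}=\sum_jc_j\omega_j,\qquad
  c_j:=\int u_j\phi_L^2=\mathcal O(L^{-d}).
\]
Since $U$ is periodic with mean $v$, we have
$\sum_jc_j=\int U\phi_L^2\to v$. The variances of the $X_L$ are thus
$\mathcal O(L^{-d})$, which is summable, and $X_L\to v\,\E\omega_0>0$
almost surely. Hence, for all large $L$,
\[
  L^2\scal{\phi_L,(-\Delta+\gamma V_\omega)\phi_L}
  \le\|\nabla\phi\|^2-\tfrac14X_L\inf_{|x|\ge L}|x|^2\gamma(x)<0 .
\]
The negative spectrum is discrete, so the min-max principle applies.
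\end{proof}

\section{The number of bound states}\label{seccount}

For part~(2) the law of large numbers can take the place of the
integrated density of states.

\begin{lemma}\label{lemtrial}
Let $E>\inf\sigma(-\Delta-\lambda\omega_+U)$. There is $c>0$ such that
almost surely, for all large $L$, the ball $\{|x|\le L\}$ contains the
disjoint supports of at least $cL^d$ normalized functions
$\phi\in C_c^\infty$ with $\scal{\phi,H_{0,\lambda,\omega}\phi}<E$.
Consequently,
\begin{equation}\label{E0}
  E_0(\lambda)=\inf\sigma(-\Delta-\lambda\omega_+U).
\end{equation}
\end{lemma}

\begin{proof}
Choose a normalized $\phi\in C_c^\infty$ with
$\scal{\phi,(-\Delta-\lambda\omega_+U)\phi}<E$. The event
$\scal{\phi,H_{0,\lambda,\omega}\phi}<E$ involves finitely many
$\omega_j$ and occurs when they are all close to $\omega_+$. So it has
positive probability. For a large integer $\ell$, the translates of
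$\phi$ by $\ell\Z^d$ have disjoint supports and give independent copies
of this event. The strong law of large numbers yields the first claim.
This proves ``$\le$'' in \eqref{E0}, and ``$\ge$'' follows from
$V_\omega\ge-\omega_+U$.
\end{proof}

By \eqref{E0}, $E_0$ is continuous and non-increasing in $\lambda$.
Testing with the functions $\phi_L$ of Section~\ref{secinf} shows that
$E_0(\lambda)\le-\lambda\omega_+v<0$.

\begin{proof}[Proof of part~(2) of Theorem~\ref{main}]
Fix $\omega$ such that Lemma~\ref{lemtrial} holds with $\nu\lambda$ in
place of $\lambda$, for all rational $\nu\in\,]0,1[$ and all rational
energies above $E_0(\nu\lambda)$. Let $E\in\,]E_0(\lambda),0[$. Then
$\nu_0(\lambda,E)<1$, and $E_0(\nu\lambda)<E$ for every rational
$\nu\in\,]\nu_0(\lambda,E),1[$. On the ball of radius
$L_\alpha:=(\nu^{-2/\alpha}-1)^{1/2}$ we have $\gamma_\alpha\ge\nu$.
The lemma and the min-max principle therefore give
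$n(H_{\alpha,\lambda,\omega},E)\ge cL_\alpha^d$ for small $\alpha$.
Since $\alpha\log L_\alpha\to\log(1/\nu)$, the lower bound follows on
letting $\nu\downarrow\nu_0(\lambda,E)$.

For the upper bound, impose Neumann conditions on a partition of $\R^d$
into unit cubes, and put $r:=(\lambda U_0/|E|)^{1/\alpha}\ge1$. On the
cubes that miss $\{|x|\le r\}$ the potential is at least
$-\lambda U_0\scal{r}^{-\alpha}>E$, so they contribute nothing. Each of
the remaining $\mathcal O(r^d)$ cubes contributes no more eigenvalues
than its Neumann Laplacian has in $[0,\lambda U_0]$. Thus
$n(H_{\alpha,\lambda,\omega},E)\le Cr^d$ with $C$ independent of
$\alpha$.
\end{proof}

\section{Localization uniformly in the envelope}\label{secloc}

We obtain part~(3) from a result that allows each well to be damped in
an arbitrary way. Replacing $\omega_j$ by $\omega_j/\omega_+$ and $u$ by
$\lambda\omega_+u$, we assume $\lambda=\omega_+=1$ until
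Theorem~\ref{thmloc} is proved. A non-random family
$w=(w_j)_{j\in\Z^d}$ of measurable functions is \emph{admissible} if
$0\le w_j\le u_j$ for all $j$. For such a family let
\[
  H:=-\Delta-\sum_j\omega_jw_j=-\Delta-U+D,\qquad
  D:=\sum_j(u_j-\omega_jw_j)\ge0 .
\]
By \eqref{E0}, $H\ge E_0:=\inf\sigma(-\Delta-U)$. The operator
\eqref{defH} corresponds to $w_j=\gamma_\alpha u_j$.

\begin{theorem}\label{thmloc}
Let $\omega_0$ have a bounded density $h$. There are
$E_1\in\,]E_0,0[$, $m>0$ with $4m^2\le|E_1|$, and $C<\infty$ with the
following property. For each admissible $w$ there is a random variable
$Z\ge0$ with $\E Z\le C$ such that, whenever $Z<\infty$, the spectrum of
$H$ in $I:=[E_0,E_1]$ is pure point and
\begin{equation}\label{corr}
  \sum_k\|\chi_x\varphi_k\|\,\|\chi_y\varphi_k\|
  \le Z\,\scal{y}^{d+1}\e^{-2m|x-y|}\qquad(x,y\in\R^d)
\end{equation}
for every orthonormal family $(\varphi_k)$ of eigenfunctions of $H$
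with eigenvalues in $I$.
\end{theorem}

The letters $a,b,c$ denote points of $2\Z^d$. The \emph{block} at $a$ is
$B_a:=a+\{0,1\}^d$. Fix $\ell\ge1$ so large that the cube
$\Lambda_a:=a+[-\ell,\ell]^d$ contains the support of $u_j$ for all
$j\in B_a$. These cubes cover $\R^d$ with bounded overlap, and
$\|\cdot\|_{\Lambda_a}$ is the norm of $\mathrm L^2(\Lambda_a)$. Given
$\eta\in\,]0,\frac12]$, we call $a$ \emph{deep} if $\omega_j\ge1-\eta$
for all $j\in B_a$, and write $\one_a$ for the indicator of this event.
Constants $C$ depend only on $d$, $u$ and $\|h\|_\infty$ until $\eta$ is
fixed in Lemma~\ref{lemfm}, and may depend on $\eta$ afterwards. Inner
products are linear in the second argument.

We use the following standard fact about bounded periodic potentials
(see \cite{KS} and \cite[Section~XIII.16]{RS}): the equation
$(-\Delta-U)\Phi=E_0\Phi$ has a strictly positive periodic solution
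$\Phi\in C^1(\R^d)$, namely the ground state on the torus.

The first lemma is deterministic.

\begin{lemma}\label{lemdet}
There is $C_1\ge1$, depending only on $d$ and $u$, such that the
following holds with $\mu:=(\eta/12C_1)^{1/2}$. If $\psi$ is in the
domain of $H$, $\re z\le E_0+\mu^2$, $x\in\R^d$ and
$\theta:=\e^{-\mu|\cdot-x|}$, then
\begin{equation}\label{det1}
  \|\theta\psi\|\le C\eta^{-1}\|\theta(H-z)\psi\|
  +C\sum_a\e^{-\mu|x-a|}\,\one_a|\scal{w_a,\psi}| .
\end{equation}
If $\psi\in\ran\chi_{[E_0,E_0+\mu^2]}(H)$, then
\begin{equation}\label{det2}
  \|\psi\|^2\le C\sum_a\one_a|\scal{w_a,\psi}|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=\Phi g$ and $\rho:=\Phi^2|\nabla g|^2+D|\psi|^2$. The
Poincar\'e inequality bounds the distance from $g$ to its mean on
$\Lambda_a$. Since $\int u_j\Phi>0$, this mean is in turn bounded by a
multiple of $|\int u_j\Phi g|+\|\nabla g\|_{\Lambda_a}$. Hence
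\[
  \|\psi\|_{\Lambda_a}^2\le C\int_{\Lambda_a}\rho
  +C|\scal{u_j,\psi}|^2\qquad\text{for each }j\in B_a .
\]
If $a$ is not deep, choose $j\in B_a$ with $\omega_j<1-\eta$. Then
$\eta u_j\le D$, and Cauchy--Schwarz gives
$\eta|\scal{u_j,\psi}|^2\le v\int_{\Lambda_a}\rho$. If $a$ is deep,
choose $j=a$. Since $0\le u_a-w_a\le D$, we get in the same way
$|\scal{u_a,\psi}|^2\le2|\scal{w_a,\psi}|^2+2v\int_{\Lambda_a}\rho$.
In both cases
\[
  \eta\|\psi\|_{\Lambda_a}^2\le C\int_{\Lambda_a}\rho
  +C\eta\,\one_a|\scal{w_a,\psi}|^2 .
\]
Multiply by $\theta(a)^2$ and sum over $a$. For any $\mu\in[0,1]$ the
weight varies by a bounded factor on each $\Lambda_a$, so
\begin{equation}\label{poinc}
  \eta\|\theta\psi\|^2\le C_1\int\theta^2\rho+C_1\eta S^2,\qquad
  S^2:=\sum_a\theta(a)^2\one_a|\scal{w_a,\psi}|^2,
\end{equation}
with $C_1\ge1$ independent of $\eta$ and $\mu$. This defines $C_1$.

Integration by parts, the equation for $\Phi$, and
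$|\nabla\theta|\le\mu\theta$ give
\begin{align*}
  \re\scal{\theta^2\psi,(H-E_0)\psi}
  &=\int\theta^2\rho
   +2\re\int\Phi^2\theta\,\bar g\,\nabla\theta\cdot\nabla g\\
  &\ge\frac12\int\theta^2\rho-2\mu^2\|\theta\psi\|^2 .
\end{align*}
Therefore
$\int\theta^2\rho\le2\|\theta\psi\|\|\theta(H-z)\psi\|
+6\mu^2\|\theta\psi\|^2$. Since $6C_1\mu^2=\eta/2$, inserting this in
\eqref{poinc} yields
\[
  \|\theta\psi\|^2\le4C_1\eta^{-1}\|\theta\psi\|\|\theta(H-z)\psi\|
  +2C_1S^2,
\]
which implies \eqref{det1}. For \eqref{det2}, use \eqref{poinc} with
$\theta\equiv1$ and
$\int\rho=\scal{\psi,(H-E_0)\psi}\le\mu^2\|\psi\|^2$.
\end{proof}

Next we average over one block. Let $\eps:=\im z>0$ and
$R=R(z):=(H-z)^{-1}$. Let $H^a$ and $R^a$ be the operator and the
resolvent obtained by setting $w_j=0$ for $j\in B_a$. They belong to an
admissible family, and they do not depend on $(\omega_j)_{j\in B_a}$.
The expectation over these variables is denoted by $\E_a$.

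\begin{lemma}\label{lemav}
For every non-random $f\in\mathrm L^2(\R^d)$,
\begin{align}
  \E_a\bigl[\one_a|\scal{w_a,Rf}|^{1/2}\bigr]
   &\le C\eta^{2^d-1}\|R^af\|_{\Lambda_a}^{1/2},\label{av1}\\
  \E_a\bigl[\one_a\,\eps\|Rf\|^2\bigr]
   &\le C\eps\|R^af\|^2+C\|R^af\|_{\Lambda_a}^2,\label{av2}\\
  \E_a\bigl[\one_a\,\eps\|Rw_a\|^2\bigr]&\le C.\label{av3}
\end{align}
\end{lemma}

\begin{proof}
For $j\in B_a$ write $\omega_j=ts_j$ with $t:=\max_{j\in B_a}\omega_j$.
Lebesgue measure becomes $t^{2^d-1}\dd t\,\dd s$, where $\dd s$ is the
surface measure on the faces $\{\max_js_j=1\}$ of the unit cube. If $a$
is deep, then all $s_j\ge1-\eta$, which confines $s$ to a set of measure
$2^d\eta^{2^d-1}$. As $h$ is bounded, it suffices to fix such an $s$
and prove the three bounds with $\E_a[\one_a\,\cdot\,]$ replaced by
$\int_0^1\dd t$, and without the power of $\eta$.

Put $W:=\sum_{j\in B_a}s_jw_j$, so that $R=R_t:=(H^a-tW-z)^{-1}$. We
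claim that, for all $\xi,\xi'\in\mathrm L^2(\R^d)$,
\begin{equation}\label{herg}
\begin{split}
  \int_0^1\eps\|R_tW^{1/2}\xi\|^2\,\dd t&\le2\pi\|\xi\|^2,\\
  \int_0^1|\scal{W^{1/2}\xi,R_tW^{1/2}\xi'}|^{1/2}\,\dd t
  &\le C\|\xi\|^{1/2}\|\xi'\|^{1/2}.
\end{split}
\end{equation}
We may assume $W^{1/2}\xi\ne0$. Since $W\ge0$, the operator $R_t$ exists
and is analytic in $t$ for $\im t\ge0$, with $\|R_t\|\le1/\eps$. Set
$\psi_t:=R_tW^{1/2}\xi$ and $F(t):=\scal{\xi,W^{1/2}\psi_t}$. From
$F(t)=\scal{(H^a-tW-z)\psi_t,\psi_t}$ we get
\[
  \im F(t)=\eps\|\psi_t\|^2+(\im t)\|W^{1/2}\psi_t\|^2>0 .
\]
In particular
$|F(\ii)|^2\le\|\xi\|^2\|W^{1/2}\psi_\ii\|^2\le\|\xi\|^2|F(\ii)|$, so
$|F(\ii)|\le\|\xi\|^2$. A bounded harmonic function $G\ge0$ on the upper
half-plane, continuous up to the boundary, satisfies
$\int_0^1G\le2\pi G(\ii)$ by the Poisson formula. The choice $G=\im F$
gives the first bound in \eqref{herg}. The choice
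$G=\re\sqrt{-\ii F}\ge|F|^{1/2}/\sqrt2$ gives the second for
$\xi'=\xi$. The general case follows by polarization for unit vectors
and then by homogeneity.

Because $w_a\le2W$, we can write $w_a=W^{1/2}\xi$ with
$\|\xi\|^2\le2v$. The vector $\xi':=W^{1/2}R^af$ does not depend on $t$
and satisfies $\|\xi'\|\le C\|R^af\|_{\Lambda_a}$. The resolvent
identity reads
\[
  R_tf=R^af+tR_tW^{1/2}\xi',
\]
and $\scal{w_a,R^af}=\scal{\xi,\xi'}$. All three bounds now follow from
\eqref{herg}.
\end{proof}

The two lemmas combine into a contraction.

\begin{lemma}\label{lemfm}
If $\eta$ is small enough, there is $C_\eta<\infty$ such that
\[
  \E\|R(z)f\|_{\Lambda_a}^{1/2}\le C_\eta\,\e^{-\mu|a-b|/4}\|f\|^{1/2}
\]
for all admissible $w$, all $a,b$, all $f\in\mathrm L^2(\Lambda_b)$ and
all $z$ with $\re z\le E_0+\mu^2$ and $\im z>0$.
\end{lemma}

\begin{proof}
Fix $z$, $b$ and $f$ with $\|f\|=1$, and let
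\[
  \tau(a):=\sup_{w\text{ admissible}}\E\|Rf\|_{\Lambda_a}^{1/2}
  \le\eps^{-1/2}.
\]
Apply \eqref{det1} with $\psi=Rf$ and $x=a$, and take square roots term
by term. By \eqref{av1}, and because $R^c$ comes from an admissible
family,
\[
  \tau(a)\le C\eta^{-1/2}\e^{-\mu|a-b|/2}
  +C\eta^{2^d-1}\sum_c\e^{-\mu|a-c|/2}\,\tau(c).
\]
For $r>0$ the number $M_r:=\sup_a\e^{\mu\min\{|a-b|,r\}/4}\tau(a)$ is
finite. The triangle inequality and
$\sum_c\e^{-\mu|c|/4}\le C\eta^{-d/2}$ give
\[
  M_r\le C\eta^{-1/2}+C\eta^{2^d-1-d/2}M_r .
\]
Since $2^d-1-d/2\ge\frac12$, the last coefficient is at most $\frac12$
for small $\eta$. Then $M_r\le2C\eta^{-1/2}$, and we let $r\to\infty$.
\end{proof}

Fix such an $\eta$, small enough that also $\mu^2\le|E_0|$. Put
\[
  E_1:=E_0+\tfrac12\mu^2,\qquad m:=\tfrac1{16}\mu,\qquad
  J:=[E_0-\mu^2,E_0+\mu^2].
\]
Then $E_1<0$, $4m^2\le|E_1|$, and $I$ lies in the interior of $J$. With
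$\eps\downarrow0$ along the reciprocals of the integers, define
\[
  Q(a,b):=\one_a\one_b\liminf_{\eps\downarrow0}\frac\eps\pi
  \int_J\|R(E+\ii\eps)w_a\|\,\|R(E+\ii\eps)w_b\|\,\dd E .
\]

\begin{lemma}\label{lemQ}
We have $\E Q(a,b)\le C\e^{-\mu|a-b|/6}$. Moreover, if $T$ commutes with
$H$, $\|T\|\le1$ and $T=T\chi_I(H)$, then
\begin{equation}\label{TQ}
  \one_a\one_b|\scal{w_a,Tw_b}|\le Q(a,b).
\end{equation}
\end{lemma}

\begin{proof}
Let $R=R(E+\ii\eps)$ and $Y:=(\E_a[\one_a\eps\|Rw_b\|^2])^{1/2}$. By
Cauchy--Schwarz and \eqref{av3},
\[
  \E_a\bigl[\one_a\eps\|Rw_a\|\,\|Rw_b\|\bigr]\le CY .
\]
We interpolate between two bounds on $Y$. First, the spectral theorem
gives $\int_\R Y^2\,\dd E\le\pi\|w_b\|^2\le C$. Second, \eqref{av2}
implies
\[
  Y^{1/2}\le C\eps^{1/4}\sum_c\|R^aw_b\|_{\Lambda_c}^{1/2}
  +C\|R^aw_b\|_{\Lambda_a}^{1/2},
\]
so $\E Y^{1/2}\le C(\eps^{1/4}+\e^{-\mu|a-b|/4})$ for $E\in J$, by
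Lemma~\ref{lemfm}. H\"older's inequality now yields
\[
  \E\!\int_JY\,\dd E
  \le\Bigl(\E\!\int_JY^{1/2}\,\dd E\Bigr)^{2/3}
     \Bigl(\E\!\int_JY^2\,\dd E\Bigr)^{1/3}
  \le C\bigl(\eps^{1/4}+\e^{-\mu|a-b|/4}\bigr)^{2/3},
\]
and the first claim follows from Fatou's lemma.

By Stone's formula, $\frac\eps\pi\int_JR^*R\,\dd E$ converges strongly
to the identity on $\ran\chi_I(H)$. Hence
$\scal{w_a,Tw_b}=\lim_{\eps\downarrow0}\frac\eps\pi
\int_J\scal{Rw_a,TRw_b}\,\dd E$, which gives \eqref{TQ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmloc}]
Since $2m<\mu/6$, Lemma~\ref{lemQ} shows that
\[
  Z':=\sum_{a,b}\scal{b}^{-d-1}\e^{2m|a-b|}Q(a,b)
\]
has expectation at most $C$. Suppose $Z'<\infty$. To prove \eqref{corr}
it is enough to consider finite families. Take
$T=\sum_k\zeta_k\scal{\varphi_k,\cdot}\varphi_k$ in \eqref{TQ}, with
suitable phases $\zeta_k$, to get
\[
  \one_a\one_b\sum_k|\scal{w_a,\varphi_k}|\,|\scal{w_b,\varphi_k}|
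  \le Q(a,b)\le Z'\scal{b}^{d+1}\e^{-2m|a-b|}.
\]
Apply \eqref{det1} to each $\varphi_k$, at $x$ and at $y$, with $z$ equal
to its eigenvalue. The left side of \eqref{corr} is then at most
\[
  CZ'\sum_{a,b}\e^{-\mu|x-a|-\mu|y-b|}\scal{b}^{d+1}\e^{-2m|a-b|}
  \le CZ'\scal{y}^{d+1}\e^{-2m|x-y|}.
\]
This is \eqref{corr}, with $Z:=CZ'$.

Let $\Pi$ be the projection onto the continuous part of
$\ran\chi_I(H)$, and let $b$ be deep. By \eqref{det2}, for all real $t$,
\[
  \|\Pi w_b\|^2\le C\sum_a\one_a|\scal{w_a,\e^{-\ii tH}\Pi w_b}|^2 .
\]
The $a$th term is at most $Q(a,b)^2$, which is summable in $a$, and its
long-time average vanishes by Wiener's theorem. Dominated convergence
gives $\Pi w_b=0$. So every $\psi\in\ran\Pi$ is orthogonal to $w_b$ for
all deep $b$, and $\psi=0$ by \eqref{det2}.
\end{proof}

\begin{proof}[Proof of part~(3) of Theorem~\ref{main}]
Return to the original normalization. Let $H=H_{\alpha,\lambda,\omega}$,
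and let $Z_\alpha$ be the random variable that Theorem~\ref{thmloc}
assigns to this operator.

For (b), suppose $Z_\alpha<\infty$. The operator
$\chi_xf(H)\chi_I(H)\chi_0$ has norm at most one, so its squared
Hilbert--Schmidt norm is at most its trace norm. Expanding in an
eigenbasis and using \eqref{corr}, we bound the latter by
$Z_\alpha\e^{-2m|x|}$. Multiply by $\scal{x}^{2p}$, sum over
$x\in\Z^d$, and take the expectation.

For (a), the function $M(x):=\|\chi_x\varphi\|^2$ is continuous and
vanishes at infinity. Let $x_\varphi$ be a point where it is maximal.
Then \eqref{corr} gives
\[
  \|\chi_x\varphi\|^2\le\|\chi_x\varphi\|\,\|\chi_{x_\varphi}\varphi\|
  \le Z_\alpha\scal{x_\varphi}^{d+1}\e^{-2m|x-x_\varphi|},
\]
which is \eqref{sule} with constant $Z_\alpha^{1/2}$. We put
$K_0:=Z_0^{1/2}$.

Now let $\alpha>0$, with $\omega$ arbitrary. The second derivatives of
$|\varphi|^2$ are integrable, so $M\in C^2$. From
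$\Delta|\varphi|^2=2|\nabla\varphi|^2
+2(\lambda\gamma_\alpha V_\omega-E)|\varphi|^2$ we get
\[
  \Delta M(x)\ge2\int\chi_x\,(|E|-\lambda U_0\gamma_\alpha)|\varphi|^2 .
\]
Thus $M$ is subharmonic outside the ball \eqref{center}, and by the
maximum principle $x_\varphi$ can be chosen in that ball. Furthermore,
$\Delta M\ge|E_1|M\ge4m^2M$ for
$|x|>r_\alpha:=(2\lambda U_0/|E_1|)^{1/\alpha}+\sqrt d$. Since $M\le1$
and $\Delta\e^{-2m|x|}\le4m^2\e^{-2m|x|}$, the maximum principle also
gives $M(x)\le\e^{-2m(|x|-r_\alpha)}$. As $|x_\varphi|\le r_\alpha$,
the bound \eqref{sule} holds with constant $\e^{2mr_\alpha}$ as well.
So we may take $K_\alpha:=\min\{Z_\alpha^{1/2},\e^{2mr_\alpha}\}$, which
is finite for every $\omega$. The spectrum in $I$ is discrete for
$\alpha>0$, and the only exceptional set is $\{Z_0=\infty\}$.
\end{proof}

\section{Dependence of the prefactor on the decay exponent}
\label{secnogo}

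As $\alpha$ decreases, eigenvalues from distant wells move down past
those localized near the origin. At each such passage some eigenfunction
lives in both places. The following proposition makes this precise. We
abbreviate $H_\alpha:=H_{\alpha,\lambda,\omega}$ and
$E_0:=E_0(\lambda)$.

\begin{proposition}\label{nogo}
Let $\omega_0$ have a bounded density. For almost every $\omega$ there
are no constants $E'>E_0$, $m'>0$, $\kappa\in\,]0,1[$ and $K<\infty$
such that, for all $\alpha\ge0$, every normalized eigenfunction
$\varphi$ of $H_\alpha$ with eigenvalue at most $E'$ satisfies
\begin{equation}\label{false}
  \|\chi_x\varphi\|\le K\e^{|y|^\kappa}\e^{-m'|x-y|}
  \qquad\text{for some $y=y(\varphi)$ and all $x$.}
\end{equation}
\end{proposition}

\begin{proof}
Fix $\omega$ such that $Z_0<\infty$, $\liminf_{i\to\infty}Z_{1/i}<\infty$,
part~(2) of Theorem~\ref{main} holds, and Lemma~\ref{lemtrial} holds at
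all rational energies above $E_0$. By Fatou's lemma this excludes only a
null set. Suppose the constants exist; we may assume $E'\le E_1$. Below,
all eigenfunctions are normalized and have eigenvalue at most $E'$.

\emph{Step 1: compactness.} Let $\varphi_i$ be eigenfunctions of
$H_{\alpha_i}$ with $\alpha_i\to0$, and suppose that they do not tend
weakly to zero. By \eqref{false}, their centers are bounded along a
subsequence. This subsequence decays uniformly and is bounded in
$\mathrm H^2$. By Rellich's theorem a further subsequence converges in
norm, and its limit is an eigenfunction of $H_0$.

It follows that the eigenvalues of $H_0$ up to $E'$ have finite
multiplicity. Indeed, an orthonormal sequence $\phi_0,\phi_1,\dots$ in
one eigenspace would give the counterexample
$\varphi_i=(\phi_0+\phi_i)/\sqrt2$. The projection
$\chi_{[E_0,E']}(H_0)$ has infinite rank by Lemma~\ref{lemtrial}, and
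its range is spanned by eigenfunctions. So $H_0$ has an eigenvalue
$E_*\in\,]E_0,E'[$. Its eigenprojection $P$ has finite rank, whence
\begin{equation}\label{Pconv}
  \|(H_\alpha-E_*)P\|\to0\qquad\text{as }\alpha\downarrow0 .
\end{equation}

\emph{Step 2: an eigenfunction that overlaps with $P$.} Take a unit
vector $\phi\in\ran P$ and an orthonormal eigenbasis $(\varphi_k)$ of
$\ran\chi_{[E_0,E']}(H_\alpha)$. By \eqref{Pconv},
$\sum_k|\scal{\phi,\varphi_k}|^2\to1$ as $\alpha\downarrow0$. On the
other hand, $\sum_{x\in\Z^d}\|\chi_x\varphi_k\|\ge1$, so \eqref{corr}
and the exponential decay of $\phi$ give
\[
  \sum_k|\scal{\phi,\varphi_k}|
  \le\sum_{x,y\in\Z^d}\|\chi_y\phi\|
     \sum_k\|\chi_x\varphi_k\|\,\|\chi_y\varphi_k\|
  \le C_\phi Z_\alpha .
\]
The right side is bounded along a sequence $\alpha\downarrow0$. Hence
there is $\delta\in\,]0,1[$ such that, for arbitrarily small $\alpha>0$,
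some eigenfunction of $H_\alpha$ has $\|P\varphi\|>\delta$.

An eigenfunction of $H_0$ has $\|P\varphi\|\in\{0,1\}$. By Step~1, no
eigenfunction of $H_\alpha$ has $\|P\varphi\|=\delta$ once $\alpha$ is
small. Choose $\alpha_1>0$ such that this is so on $]0,\alpha_1]$, and
such that $H_{\alpha_1}$ has an eigenfunction with
$\|P\varphi\|>\delta$. Let its eigenvalue be the $k$th, and let
$e_k(\alpha)$ be the $k$th eigenvalue of $H_\alpha$.

\emph{Step 3: continuation in $\alpha$.} For $\alpha>0$ the potential
is continuous in $\alpha$ in the supremum norm, and non-decreasing. So
$e_k$ is continuous on $]0,\alpha_1]$ and stays in $[E_0,E']$. The unit
sphere $S_\alpha$ of the complex eigenspace $\ker(H_\alpha-e_k(\alpha))$
is compact and connected. Therefore $\|P\varphi\|-\delta$ has a single
sign on $S_\alpha$ and is bounded away from zero there. Since
$e_k(\alpha)$ is isolated, $S_\beta$ lies in any given neighborhood of
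$S_\alpha$ when $\beta$ is close to $\alpha$. The sign is thus locally
constant, and hence positive on all of $]0,\alpha_1]$. For
$\varphi\in S_\alpha$ we obtain
\[
  \delta\,|e_k(\alpha)-E_*|\le\|P(H_\alpha-E_*)\varphi\|
  \le\|(H_\alpha-E_*)P\|,
\]
so $e_k(\alpha)\to E_*$ as $\alpha\downarrow0$, by \eqref{Pconv}. But
part~(2) of Theorem~\ref{main} gives $n(H_\alpha,E)\to\infty$ for every
$E\in\,]E_0,0[$, so $e_k(\alpha)\to E_0<E_*$. This is a contradiction.
\end{proof}

\end{document}
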